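\documentclass[prx,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\ident}{\mathbb{I}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\BQP}{\mathrm{BQP}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NHBQP}{\mathrm{NHBQP}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\begin{document}
\title{A Light-Cone Threshold for the Computational Power of Non-Hermitian Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universal quantum computer that may also apply one fixed non-unitary gate $U$, with renormalization, decides exactly the languages in $\PP$. The known construction has polynomial depth and applies $U$ polynomially many times to the same qubit. We determine how much non-Hermiticity is actually needed. Define the loss of a gate from its extreme singular values as $p=1-(\lambda_{\min}/\lambda_{\max})^2$, and let $\kappa$ be the largest total loss in the future light cone of one input qubit. We prove that whenever $\kappa<1$, an ordinary quantum circuit prepares the normalized output with overhead polynomial in the circuit size and in $1/(1-\kappa)$. This holds for every geometry and depth, even when the no-jump probability is exponentially small. Conversely, for every invertible non-unitary $U$ the preparation task is $\NP$-hard at $\kappa=2+p$, and every non-unitary $U$ yields all of $\PP$ once $\kappa$ reaches an absolute constant. Circuits of $k$-qubit gates therefore undergo a transition of constant width, at a depth independent of system size: they lie in $\BQP$ up to depth $\log_k(1/p)$ and decide all of $\PP$ at depth $\log_k(1/p)+O(1)$. On lattices of dimension $D\ge2$, a fixed gate gives a transition from $\mathrm{P}$ to $\PP$ at depth $\Theta(p^{-1/(D+1)})$. The upper bounds follow from a proof that the output has a parent Hamiltonian with gap at least $1-\kappa$, however large its terms are. The same bound shows that injective tensor network states with condition number below $\sqrt2$ are gapped on every graph.
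\end{abstract}

\maketitle

\section{Introduction}

A monitored quantum system in which no jump is recorded evolves under an effective non-Hermitian (NH) Hamiltonian, and its state is renormalized as it evolves~\cite{ashida}. Regarded as a computational primitive, this evolution is very strong. Aaronson showed that arbitrary invertible gates with renormalization give the power of postselection, $\mathrm{PostBQP}=\PP$~\cite{aaronson}. Barch and Lidar proved that one gate is enough: if $U$ is any fixed gate not proportional to a unitary, then the class $\NHBQP(U)$ obtained by adding it to a universal gate set equals $\PP$~\cite{barch}. They extended the hardness to gates that approach unitarity at an inverse-polynomial rate, and concluded that a scalable NH advantage must carry a hidden cost. Related fixed-gate models are studied in Refs.~\cite{zhangwu,zhang}.

These results concern circuits that use $U$ without restriction. The gadget of Ref.~\cite{barch} follows a computation of polynomial depth with polynomially many uses of $U$ on one qubit. A many-body experiment is typically in a different regime, with weak loss spread over many qubits for a limited time. The probability of recording no jump is exponentially small there too, so repeating until success is inefficient. It does not follow that the conditional state is hard to produce by other means. The question is where the implausible computational power begins.

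Partial answers are known when the non-unitary gates form a single final layer. Cluster expansions give classical algorithms if that layer is within $O(k^{-3T})$ of the identity, where $T$ is the depth and $k$ the gate size~\cite{bgm,mann}. For projected entangled pair states (PEPS) on the square lattice, Harley, Witteveen and Malz showed that local observables are easy to compute for nearly isometric tensors and $\PP$-hard at a large constant condition number~\cite{hwm}.

Here we locate the threshold for every gate, with non-unitary gates allowed anywhere in the circuit. Let $p$ be the worst-case probability that a gate produces a jump, and let $\kappa$ be the largest sum of these probabilities over the future light cone of one input qubit. Our main result (Theorem~\ref{thm:main}) is that, for an absolute constant $K$ and every non-unitary $U$,
\begin{equation}
\NHBQP_{\kappa\le b}(U)=
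\begin{cases}
\BQP, & 0\le b<1,\\
\PP, & b\ge K.
\end{cases}
\end{equation}
In terms of depth, with $T_0=\lfloor\log_k(1/p)\rfloor$, the output of every circuit of depth $T_0$ can be prepared efficiently without postselection. For invertible $U$, five more layers make this $\NP$-hard. For every $U$, $K$ more layers give all of $\PP$. Thus the theorem of Ref.~\cite{barch} already holds at constant depth, and the depth we obtain is optimal up to an additive constant unless $\BQP=\PP$.

The main work is the upper bound. The output of a non-unitary circuit is the ground state of a frustration-free Hamiltonian, but each term occupies a whole light cone and can overlap a great many others. Perturbative gap estimates pay for each overlap. We prove, by induction over the gates, that the gap is at least $1-\kappa$ regardless of the sizes and overlaps of the terms (Theorem~\ref{thm:gap}). The matching hardness results combine a parallel form of the gadget of Ref.~\cite{barch} with theorems of Refs.~\cite{hwm,slysun,gsv}.

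Section~\ref{sec:bg} fixes the model and states the results we borrow. Section~\ref{sec:hard} proves hardness. Section~\ref{sec:upper} proves the gap bound and derives the simulation algorithm, the thresholds, and a consequence for PEPS. Section~\ref{sec:disc} discusses what remains open. The Appendix contains the lattice constructions and a comparison with earlier work.

\section{Background}
\label{sec:bg}

\subsection{Non-Hermitian Circuits}

Fix $k\ge2$. A gate is a nonzero operator on at most $k$ qubits. Scalars do not affect normalized evolution, so we scale each gate to have largest singular value $\lambda_{\max}=1$ unless stated otherwise. The \emph{loss} of a gate is
\begin{equation}
p=1-(\lambda_{\min}/\lambda_{\max})^2 .
\end{equation}
We call the gate non-unitary if $p>0$. It is invertible if $p<1$. In terms of the parameter $\Delta=1-\lambda_{\min}/\lambda_{\max}$ of Ref.~\cite{barch}, we have $\Delta\le p\le2\Delta$.

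Every contraction $U$ has a unitary dilation $\tilde U$ using one meter qubit, with $\bra0\tilde U\ket0=U$. The loss is the largest probability of finding this meter in $\ket1$, that is, of a jump. For a pulse $U\propto e^{-i(H_0-i\Gamma)\tau}$ with $H_0,\Gamma$ Hermitian, $p\le2\gamma\tau$, where $\gamma$ is the difference between the extreme eigenvalues of $\Gamma$.

Consider a circuit $C=U_L\cdots U_1$ on $n$ qubits whose gates have losses $p_1,\dots,p_L$. Write $C_j=U_j\cdots U_1$, $C_0=\ident$, and
\begin{equation}
\ket{\psi_j}=\frac{C_j\ket{0^n}}{\|C_j\ket{0^n}\|}.
\end{equation}
The normalized output is $\ket{\psi_C}=\ket{\psi_L}$. The no-jump probability is
\begin{equation}
\label{eq:telescope}
Z(C)=\|C\ket{0^n}\|^2=\prod_{j=1}^L\bra{\psi_{j-1}}U_j^\dagger U_j\ket{\psi_{j-1}},
\end{equation}
and its $j$th factor lies in $[1-p_j,1]$.

\begin{definition}[Light-cone loss]
The future light cone $F(q)$ of an input qubit $q$ is the set of indices $j$ for which there is a chain $i_1<\dots<i_t=j$ such that $U_{i_1}$ acts on $q$ and consecutive gates of the chain share a qubit. The light-cone loss of $C$ is
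\begin{equation}
\kappa(C)=\max_q\sum_{j\in F(q)}p_j .
\end{equation}
\end{definition}

Each gate lies in the light cones of its own qubits, so $p_j\le\kappa(C)$. Deleting gates cannot increase $\kappa$. The total loss $\sum_jp_j$ can be of order $n$ while $\kappa<1$, and $Z(C)$ can then be $e^{-\Omega(n)}$.

\subsection{Computational Complexity}

A \emph{$U$-circuit} consists of copies of a non-unitary gate $U$ and arbitrary unitary gates. Matrix entries are explicitly specified algebraic numbers. A layer is a set of gates with disjoint supports, and the depth is the number of layers. A circuit is \emph{on $\mathbb Z^D$} if its qubits occupy sites of that lattice and every gate acts on a connected set of sites.

\begin{definition}[Restricted $\NHBQP$]
A language belongs to $\NHBQP_{\kappa\le b}(U)$ if a classical polynomial-time algorithm maps each input $x$ to a $U$-circuit $C$, with $\kappa(C)\le b$ and $Z(C)\ge2^{-\poly(|x|)}$, such that measuring a designated qubit of $\ket{\psi_C}$ gives the correct answer with probability at least $2/3$. Replacing the bound on $\kappa$ by the requirement of depth at most $T$ defines $\NHBQP_{T}(U)$. Requiring in addition that the circuit be on $\mathbb Z^D$ defines $\NHBQP^{D}_{T}(U)$.
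\end{definition}

Unless we call $U$ fixed, it may depend on $|x|$, provided it is computable in polynomial time and has loss $p\ge1/\poly(|x|)$. Throughout,
\begin{equation}
T_0=\lfloor\log_k(1/p)\rfloor .
\end{equation}

All these classes are contained in $\mathrm{PostBQP}=\PP$, since one can dilate each gate and postselect the meters~\cite{aaronson,barch}. Arbitrary unitary gates are allowed so that depth can be counted exactly. Compiling each of them on its own qubits enlarges no light cone, so our statements about $\kappa$ also hold over a finite universal gate set.

\subsection{Results Used}

We use two hardness theorems.

\begin{fact}[Antiferromagnetic Ising model~\cite{slysun,gsv}]
\label{fact:ising}
Fix $d\ge3$ and $0<\theta<1-2/d$. For a $d$-regular graph with vertex set $\mathcal V$, let $\mu(z)$ count the edges whose endpoints agree under $z\in\{0,1\}^{\mathcal V}$. Approximating $\sum_z\theta^{\mu(z)}$ within a constant factor is $\NP$-hard under randomized reductions.
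\end{fact}

A PEPS is a vector $\bigotimes_vA_v\ket\Phi$. Here $\ket\Phi$ has one maximally entangled pair on each edge of a graph, and $A_v$ acts on the halves of the pairs that meet at the vertex $v$. The PEPS is \emph{$\delta$-injective} if, after rescaling, $\delta^2\ident\le A_v^\dagger A_v\le\ident$ for all $v$.

\begin{fact}[Injective PEPS~\cite{hwm}]
\label{fact:peps}
There is a constant $\delta_0>0$ for which the following problem is $\PP$-hard. Given a $\delta_0$-injective PEPS of bond dimension two on a patch of the square lattice, and an observable of norm at most one on $O(1)$ neighboring sites, decide whether its normalized expectation value is at least $2/3$ or at most $1/3$.
\end{fact}

We also use two standard subroutines, with error parameter $0<\eta\le1/2$.

\begin{fact}[Phase estimation~\cite{mnrs}]
\label{fact:phase}
Let a unitary $\Omega$ fix the state $\ket\psi$. Consider the span of $\ket\psi$ and all eigenvectors of $\Omega$ with eigenphase in $[\sigma,2\pi-\sigma]$. On this space, $e^{i\alpha\proj\psi}$ can be implemented to error $\eta$ with $O(\sigma^{-1}\log(1/\eta))$ controlled uses of $\Omega$ and $\Omega^\dagger$.
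\end{fact}

\begin{fact}[Fixed-point amplification~\cite{ylc}]
\label{fact:amp}
Let $\ket u$ be a state and $\Pi$ a projector with $\|\Pi\ket u\|^2\ge w$ for a known $w>0$. An efficiently computable sequence of $O(w^{-1/2}\log(1/\eta))$ operations of the forms $e^{i\alpha\proj u}$ and $e^{i\alpha\Pi}$ maps $\ket u$ to $\Pi\ket u/\|\Pi\ket u\|$, up to a phase and an error $\eta$.
\end{fact}

\section{Hardness at Bounded Light-Cone Loss}
\label{sec:hard}

Exponentially accurate postselection of one qubit by a fixed invertible gate requires a large loss in that qubit's light cone. In this section we show that many postselections of constant strength can take its place.

\subsection{A Parallel Postselection Gadget}

Let $U$ act on $m\le k$ qubits. As in Ref.~\cite{barch}, its singular value decomposition supplies unitaries $V,W$ such that
\begin{equation}
\label{eq:svd}
V^\dagger UW\ket{z,0^{m-1}}=
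\begin{cases}
\ket{0,0^{m-1}}, & z=0,\\
\sqrt{1-p}\,\ket{1,0^{m-1}}, & z=1.
\end{cases}
\end{equation}
If a map $M$ is applied to qubits that are neither used nor read afterwards, only its \emph{effect} $M^\dagger M$ influences the output. The effect of $UW$ on a flag qubit, with fresh ancillas, is $\mathrm{diag}(1,1-p)$.

Now copy the flag in the computational basis until there are $r$ copies. This takes $\lceil\log_kr\rceil$ layers. Apply $W$ and then $U$ to each copy with its own ancillas. The resulting gadget has depth $\lceil\log_kr\rceil+2$, total loss $rp$, and effect
\begin{equation}
\label{eq:soft}
\proj0+\theta\proj1,\qquad\theta=(1-p)^r .
\end{equation}

\subsection{$\NP$-Hardness with Explicit Constants}

\begin{proposition}[Hardness of preparation]
\label{prop:np}
Fix a gate $U$ with $0<p<1$. Suppose a quantum algorithm can prepare the normalized output of every $U$-circuit with $\kappa\le2+p$ and depth at most $T_0+5$, to trace distance $\varepsilon$, in time polynomial in the circuit size and $1/\varepsilon$. Then $\NP\subseteq\BQP$.
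\end{proposition}

\begin{proof}
Put $d=\lfloor2/p\rfloor+1$ and $\theta=1-p$. Then $d\ge3$ and $0<\theta<1-2/d$. Since $2/p<k^{T_0+2}$, we also have $d\le k^{T_0+2}$.

Given a $d$-regular graph, prepare $(\ket{0^d}+\ket{1^d})/\sqrt2$ at each vertex in at most $T_0+2$ layers, and assign one of these qubits to each incident edge. On each edge apply $\ket{z,z'}\mapsto\ket{z,z\oplus z'\oplus1}$. Use the second qubit as a flag, and apply $W$ and $U$ to it.

The circuit $C$ has depth at most $T_0+5$. Each light cone contains at most $d$ copies of $U$, so $\kappa\le dp\le2+p$. A flag equals one exactly when the endpoints of its edge agree, and hence
\begin{equation}
Z(C)=2^{-|\mathcal V|}\sum_z\theta^{\mu(z)} .
\end{equation}
Every prefix $C_j$ obeys the same restrictions, so the assumed algorithm prepares every $\ket{\psi_j}$. Each factor in Eq.~\eqref{eq:telescope} is at least $1-p$ and can be estimated to relative error $1/(10L)$ by sampling. The product approximates $Z(C)$ within a constant factor, and Fact~\ref{fact:ising} applies.
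\end{proof}

\subsection{$\PP$-Hardness at Constant Depth}

\begin{theorem}[Bounded loss and depth suffice]
\label{thm:hard}
There is an absolute constant $K$ such that, for every non-unitary $U$, every language in $\PP$ is decided by $U$-circuits that have $\kappa\le K$, have depth at most $T_0+K$, and use $U$ only in their last layer. For each $D\ge2$ the language is also decided by $U$-circuits on $\mathbb Z^D$ of depth at most $K'p^{-1/(D+1)}$, where $K'$ depends only on $k$ and $D$.
\end{theorem}

\begin{proof}
We first put an instance of Fact~\ref{fact:peps}, with $N$ sites, in a convenient form. Round all entries to Gaussian rationals with error a small constant times $1/N$. By injectivity this changes each $A_v^\dagger A_v$ by a factor $1\pm O(1/N)$ in operator order, and the expectation value by an arbitrarily small constant. All gates below are then algebraic and computable in polynomial time.

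Next stack a constant number of independent copies of the PEPS. Let $\Pi$ project onto the eigenvalues above $1/2$ of the observable averaged over the copies. Merge the sites on which $\Pi$ acts into one site $o$. The new PEPS has $O(1)$ bond qubits per site and is $\delta$-injective for an absolute constant $\delta$. By Chebyshev's inequality, the normalized expectation $a$ of $\Pi$ satisfies $a\ge0.9$ on yes instances and $a\le0.1$ on no instances.

Write $G_v=A_v^\dagger A_v$ and $Z_0=\bra\Phi\bigotimes_vG_v\ket\Phi$. Set
\begin{equation}
\label{eq:r}
c_0=\ln(10/\delta^2),\qquad r=\lceil c_0/p\rceil ,
\end{equation}
so that $\theta=(1-p)^r\le\delta^2/10$ and $rp\le c_0+1$.

The first layer of the circuit prepares $\ket\Phi$. From then on each site acts only on its own qubits and ancillas. At $v\ne o$ define $E_v=(G_v-\theta\ident)/(1-\theta)$, which satisfies $0\le E_v\le\ident$. Apply the isometry
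\begin{equation}
\sqrt{E_v}\otimes\ket0_{\rm f}+\sqrt{\ident-E_v}\otimes\ket1_{\rm f},
\end{equation}
followed by the gadget~\eqref{eq:soft} on the flag f. The effect on the bond qubits is exactly
\begin{equation}
E_v+\theta(\ident-E_v)=G_v .
\end{equation}
At $o$, put $E_o=A_o^\dagger\Pi A_o$ and apply the isometry
\begin{equation}
\begin{split}
&\sqrt{E_o}\otimes\ket0_{\rm f}\ket1_{\rm out}
+\sqrt{G_o-E_o}\otimes\ket0_{\rm f}\ket0_{\rm out}\\
&\qquad+\sqrt{\ident-G_o}\otimes\ket1_{\rm f}\ket0_{\rm out},
\end{split}
\end{equation}
followed by the same gadget.

The unnormalized weight of output one is $aZ_0$. The total effect at $o$ is $G_o+\theta(\ident-G_o)$, which lies between $G_o$ and $1.1\,G_o$. Therefore $Z_0\le Z(C)\le1.1Z_0$, and the circuit accepts with probability between $a/1.1$ and $a$. It decides the instance with bounded error, and $Z(C)\ge\delta^{2N}$.

Each isometry acts on $O(1)$ qubits and can be implemented exactly by $O(1)$ two-qubit gates. The depth is thus $\lceil\log_kr\rceil+O(1)\le T_0+O(1)$. Each light cone meets the gadgets of at most two sites, so $\kappa\le2rp\le2(c_0+1)$. None of these constants depends on $U$ or $k$.

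On a lattice, the $r$ uses of $U$ at each site can be packed into a space-time box of side $O(r^{1/(D+1)})$. Appendix~\ref{app:layout} gives the layout.
\end{proof}

\section{Upper Bounds via Parent Hamiltonians}
\label{sec:upper}

We now show that the resources used in Section~\ref{sec:hard} are necessary. Let $P_q=\ident-\proj0_q$ and define
\begin{equation}
a_q=CP_qC^{-1}.
\end{equation}
This operator annihilates $\ket{\psi_C}$. Let $h_q$ be the orthogonal projector onto $(\ker a_q)^\perp$, and put
\begin{equation}
H_C=\sum_qh_q .
\end{equation}
Since $a_q^2=a_q$, the vector $v-a_qv$ lies in $\ker a_q$ for every $v$. The distance from $v$ to $\ker a_q$ is thus at most $\|a_qv\|$, which says that
\begin{equation}
\label{eq:ah}
a_q^\dagger a_q\ge h_q .
\end{equation}

\subsection{A Gap Independent of Geometry}

For a circuit, let $Y_j=\{q:j\in F(q)\}$ be the past light cone of gate $j$. Conjugating an operator by a gate of disjoint support has no effect, whether or not the gate is unitary. Hence
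\begin{equation}
\label{eq:local}
C_{j-1}^{-1}\,U_j^\dagger U_j\,C_{j-1}\ \text{ is supported on }Y_j .
\end{equation}
This is the only property of the circuit that we need.

\begin{theorem}[Gap bound]
\label{thm:gap}
Let $Q$ be a finite set of finite-dimensional sites, each with a reference state $\ket0_q$. Let $U_1,\dots,U_L$ be invertible operators with losses $p_j$, and let $Y_j\subseteq Q$ satisfy Eq.~\eqref{eq:local}. Suppose that $\sum_{j:\,q\in Y_j}p_j\le\kappa<1$ for every $q$. Then $H_C\ket{\psi_C}=0$ and
\begin{equation}
\label{eq:gap}
H_C\ge(1-\kappa)\bigl(\ident-\proj{\psi_C}\bigr).
\end{equation}
\end{theorem}

The proof pulls everything back to the input, where the relevant subspaces stay fixed and each gate changes only the inner product. The induction hypothesis reserves one extra term for each gate not yet applied. When a gate is applied, its reserved term pays for the change.

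\begin{proof}
Rescale each gate so that its \emph{smallest} singular value is one. This changes neither $H_C$ nor $\ket{\psi_C}$. For $R\subseteq Q$, let $\cE_R$ be the subspace of vectors that are arbitrary on $R$ and equal to $\ket0$ on all other sites. Define
\begin{equation}
\|\chi\|_j=\|C_j\chi\|,\qquad
N_j(\chi|R)=\min_{e\in\cE_R}\|\chi-e\|_j^2 .
\end{equation}
Abbreviate $\bar q=Q\setminus\{q\}$. Below, the index $i$ runs only over gates with $p_i>0$.

We claim the following for each $0\le j\le L$. For every $R\subseteq Q$, every vector $\varphi$, and all vectors $\varphi_i\in\cE_{R\cup Y_i}$ with $i>j$,
\begin{equation}
\label{eq:claim}
\begin{split}
N_j\Bigl(\varphi+\sum_{i>j}\varphi_i\Big|R\Bigr)
\le{}&\frac1{1-\kappa}\sum_{q\notin R}N_j(\varphi|\bar q)\\
&+\sum_{i>j}\frac{N_j(\varphi_i|R)}{p_i}.
\end{split}
\end{equation}
The claim implies the theorem. Take $j=L$, $R=\emptyset$ and $\varphi=C^{-1}v$. The space $C\cE_\emptyset$ is spanned by $\ket{\psi_C}$, so the left side equals $\bra v(\ident-\proj{\psi_C})\ket v$. Also $C\cE_{\bar q}=\ker a_q$, so $N_L(\varphi|\bar q)=\bra vh_q\ket v$.

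\emph{Base case.} For $S\subseteq Q\setminus R$ define the mutually orthogonal projectors
\begin{equation}
P_S=\prod_{q\in S}P_q\prod_{q\notin R\cup S}(\ident-P_q).
\end{equation}
Then $N_0(\chi|R)=\sum_{S\ne\emptyset}\|P_S\chi\|^2$, while $N_0(\chi|\bar q)=\sum_{S\ni q}\|P_S\chi\|^2$ for $q\notin R$.

Fix $S\neq\emptyset$. The vector $P_S\varphi_i$ vanishes unless $S\subseteq Y_i$. All the sets $Y_i$ containing $S$ share a site, so the corresponding $p_i$ sum to at most $\kappa$. The Cauchy--Schwarz inequality, with weights $1-\kappa$ and these $p_i$, gives
\begin{equation}
\Bigl\|P_S\Bigl(\varphi+\sum_i\varphi_i\Bigr)\Bigr\|^2
\le\frac{\|P_S\varphi\|^2}{1-\kappa}+\sum_i\frac{\|P_S\varphi_i\|^2}{p_i}.
\end{equation}
Every nonempty $S$ contains at least one $q\notin R$, so summing over $S$ proves Eq.~\eqref{eq:claim} for $j=0$.

\emph{Effect of one gate.} Assume the claim for $j-1$. If $p_j=0$, then $N_j=N_{j-1}$ and there is nothing to prove. Otherwise put $Y=Y_j$, $s=p_j/(1-p_j)$, and
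\begin{equation}
B=C_{j-1}^{-1}\bigl(U_j^\dagger U_j-\ident\bigr)^{1/2}C_{j-1}.
\end{equation}
The spectrum of $U_j^\dagger U_j$ lies in $[1,1+s]$. Hence $B$ is self-adjoint for the inner product associated with $\|\cdot\|_{j-1}$, and
\begin{align}
\|B\chi\|_{j-1}^2&\le s\|\chi\|_{j-1}^2,\label{eq:Bnorm}\\
\|\chi\|_j^2&=\|\chi\|_{j-1}^2+\|B\chi\|_{j-1}^2 .\label{eq:split}
\end{align}
The square root is a polynomial in $U_j^\dagger U_j$, so $B$ is supported on $Y$ by Eq.~\eqref{eq:local}. In particular $B\cE_X\subseteq\cE_{X\cup Y}$ for every $X\subseteq Q$. Applying Eq.~\eqref{eq:split} to $\chi-e$ with $e\in\cE_X$, and minimizing the two terms separately, yields
\begin{equation}
\label{eq:lower}
N_j(\chi|X)\ge N_{j-1}(\chi|X)+N_{j-1}(B\chi|X\cup Y).
\end{equation}

\emph{Bounding the left side.} Let $\xi=\varphi+\sum_{i>j}\varphi_i$ and $R'=R\cup Y$. Using the inner product at step $j-1$, decompose $\xi=\xi_0+\xi_1+\xi_2$, where $\xi_0\in\cE_R$, the vector $\xi_1\in\cE_{R'}$ is orthogonal to $\cE_R$, and $\xi_2$ is orthogonal to $\cE_{R'}$.

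The operator $B$ preserves $\cE_{R'}$. Being self-adjoint, it also preserves the orthogonal complement. Thus $B\xi_1$ and $B\xi_2$ are orthogonal, and $\|B\xi_2\|_{j-1}^2=N_{j-1}(B\xi|R')$. Starting from $N_j(\xi|R)\le\|\xi_1+\xi_2\|_j^2$ and using Eqs.~\eqref{eq:Bnorm} and~\eqref{eq:split}, we obtain
\begin{equation}
\label{eq:upper0}
\begin{split}
N_j(\xi|R)\le{}&(1+s)\|\xi_1\|_{j-1}^2+\|\xi_2\|_{j-1}^2\\
&+N_{j-1}(B\xi|R').
\end{split}
\end{equation}

For the term reserved for gate $j$, choose $\varphi_j=s\xi_1\in\cE_{R\cup Y_j}$. Since $s/p_j=1+s$,
\begin{align}
N_{j-1}(\xi+\varphi_j|R)&=(1+s)^2\|\xi_1\|_{j-1}^2+\|\xi_2\|_{j-1}^2,\nonumber\\
N_{j-1}(\varphi_j|R)/p_j&=s(1+s)\|\xi_1\|_{j-1}^2 .
\end{align}
The difference of these quantities equals the first two terms on the right of Eq.~\eqref{eq:upper0}. Therefore
\begin{equation}
\label{eq:upper}
\begin{split}
N_j(\xi|R)\le{}&\Bigl[N_{j-1}(\xi+\varphi_j|R)-\frac{N_{j-1}(\varphi_j|R)}{p_j}\Bigr]\\
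&+N_{j-1}(B\xi|R').
\end{split}
\end{equation}

\emph{Closing the induction.} The hypothesis for the set $R$ bounds the bracket by
\begin{equation}
\label{eq:first}
\frac1{1-\kappa}\sum_{q\notin R}N_{j-1}(\varphi|\bar q)
+\sum_{i>j}\frac{N_{j-1}(\varphi_i|R)}{p_i}.
\end{equation}
Apply the hypothesis a second time, for the set $R'$. Use $B\varphi$ in place of $\varphi$, the zero vector for gate $j$, and $B\varphi_i\in\cE_{R'\cup Y_i}$ for $i>j$. This bounds $N_{j-1}(B\xi|R')$ by
\begin{equation}
\label{eq:second}
\frac1{1-\kappa}\sum_{q\notin R'}N_{j-1}(B\varphi|\bar q)
+\sum_{i>j}\frac{N_{j-1}(B\varphi_i|R')}{p_i}.
\end{equation}
Add Eqs.~\eqref{eq:first} and~\eqref{eq:second} term by term. By Eq.~\eqref{eq:lower} with $X=R$, the two numerators for each $i$ sum to at most $N_j(\varphi_i|R)$. For $q\notin R'$ we have $\bar q\cup Y=\bar q$, so Eq.~\eqref{eq:lower} with $X=\bar q$ bounds the sum of the two terms for $q$ by $N_j(\varphi|\bar q)$. For $q\in R'\setminus R$ only the term from Eq.~\eqref{eq:first} is present, and it obeys the same bound. This proves Eq.~\eqref{eq:claim} for $j$.
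\end{proof}

The constant $1-\kappa$ is the best possible. Let $\ket w$ be the uniform superposition of the $n$ strings of Hamming weight one, and take a single positive gate with $U^{-2}=\ident-p\proj w$. Then $\kappa=p$. On the strings of weight one, $H_C=U^{-2}/(1-p/n)$, whose smallest eigenvalue tends to $1-p$ as $n$ grows.

\subsection{Removing Postselection}

Given the gap, the state can be grown one gate at a time, in the manner introduced for injective PEPS by Schwarz, Temme and Verstraete~\cite{stv}.

\begin{theorem}[Efficient preparation]
\label{thm:prep}
Let $C$ be a circuit with $\kappa=\kappa(C)<1$, whose non-unitary gates may all be different. A unitary circuit that prepares $\ket{\psi_C}$ to trace distance $\varepsilon$ can be constructed in time polynomial in the description length of $C$, in $1/(1-\kappa)$, and in $\log(1/\varepsilon)$.
\end{theorem}

\begin{proof}
We first implement $e^{i\alpha\proj{\psi_C}}$. Gates outside $F(q)$ cancel in $a_q$, so $a_q=C^{(q)}P_q(C^{(q)})^{-1}$, where $C^{(q)}$ is the ordered product of the gates in $F(q)$. With the scaling $\|U_j\|=1$, each of $U_j$, $\sqrt{1-p_j}\,U_j^{-1}$ and $P_q$ is a contraction on at most $k$ qubits. Dilating each with its own meter gives a unitary circuit whose all-zero meter block is $\beta_qa_q$, where
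\begin{equation}
\beta_q^2=\prod_{j\in F(q)}(1-p_j)\ge1-\kappa .
\end{equation}

Let $\mathcal W$ prepare a uniform superposition over $q$ in an index register and then apply the $q$th of these circuits. Let $\Pi$ project onto zero in the index register and the meters, and let $\Pi'$ project onto zero in the meters alone. Then $\Pi'\mathcal W\Pi$ represents the map
\begin{equation}
M=\frac1{\sqrt n}\sum_q\beta_q\ket q\otimes a_q .
\end{equation}
We have $M\ket{\psi_C}=0$. Equations~\eqref{eq:ah} and~\eqref{eq:gap} give
\begin{equation}
M^\dagger M\ge\sigma^2\bigl(\ident-\proj{\psi_C}\bigr),\qquad
\sigma=\frac{1-\kappa}{\sqrt n}.
\end{equation}

Consider $\Omega=(2\Pi-\ident)(\ident-2\mathcal W^\dagger\Pi'\mathcal W)$. With the ancillas in zero, it fixes $\ket{\psi_C}$. By Jordan's lemma for two reflections, a right singular vector of $M$ with singular value $\lambda>0$ lies in the span of eigenvectors of $\Omega$ with eigenphases $\pm2\arcsin\lambda$. Since $\lambda\ge\sigma$, Fact~\ref{fact:phase} implements $e^{i\alpha\proj{\psi_C}}$ on every system state, to error $\eta$, with $O(\sigma^{-1}\log(1/\eta))$ uses of $\Omega^{\pm1}$. The same construction works for each prefix $C_j$.

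Now suppose we hold $\ket{\psi_{j-1}}$. Append a meter and form $\ket u=\tilde U_j\ket{\psi_{j-1}}\ket0$. Its component with meter zero is proportional to $\ket{\psi_j}$ and has squared norm at least $1-p_j\ge1-\kappa$. To implement $e^{i\alpha\proj u}$, undo $\tilde U_j$, apply $e^{i\alpha\proj{\psi_{j-1}}}$ conditioned on meter zero, and reapply $\tilde U_j$. Fact~\ref{fact:amp} then produces $\ket{\psi_j}$ with $O((1-\kappa)^{-1/2}\log(1/\eta))$ such operations.

Perform this step for $j=1,\dots,L$. Every operation is unitary, so errors add and are never magnified by renormalization. The total error is $O(L(1-\kappa)^{-1/2}\eta\log(1/\eta))$. It is at most $\varepsilon$ for some $\eta$ with $\log(1/\eta)=O(\log[2L/(\varepsilon(1-\kappa))])$.
\end{proof}

By Eq.~\eqref{eq:telescope}, the same procedure estimates $Z(C)$ to relative error $\varepsilon$ with an additional overhead polynomial in $L$, $1/(1-\kappa)$ and $1/\varepsilon$, however small $Z(C)$ is.

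\subsection{Thresholds for $\NHBQP(U)$}

\begin{theorem}[Loss and depth thresholds]
\label{thm:main}
Let $U$ be any non-unitary gate, let $p$ be its loss, and let $K,K'$ be the constants of Theorem~\ref{thm:hard}.
\begin{enumerate}
\item[(i)] $\NHBQP_{\kappa\le b}(U)$ equals $\BQP$ for every constant $0\le b<1$, and equals $\PP$ for $b\ge K$.
\item[(ii)] $\NHBQP_T(U)$ is contained in $\BQP$ for $T\le T_0$, and equals $\PP$ for $T\ge T_0+K$.
\item[(iii)] Let $D\ge2$. For $T\le p^{-1/(D+1)}/(2k)$, the class $\NHBQP_T^D(U)$ is contained in $\BQP$, and it equals $\mathrm P$ if $U$ is fixed. For $T\ge K'p^{-1/(D+1)}$ it equals $\PP$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equalities with $\PP$ follow from Theorem~\ref{thm:hard} and the dilation upper bound. The rest of (i) follows from Theorem~\ref{thm:prep} and the fact that unitary circuits have $\kappa=0$.

For (ii), a light cone covers at most $k^{t-1}$ qubits before layer $t$, so it contains at most $k^{t-1}$ gates of that layer. If $T\le T_0$, then
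\begin{equation}
\kappa\le p\sum_{t=1}^Tk^{t-1}\le p(k^T-1)\le1-p .
\end{equation}
Hence $1/(1-\kappa)\le1/p$, and Theorem~\ref{thm:prep} gives a polynomial-time algorithm.

For (iii), a gate of layer $t$ in $F(q)$ touches a site within distance $(k-1)(t-1)$ of $q$. There are at most $(2kT)^D$ such gates in each layer. In the stated range, $\kappa\le pT(2kT)^D\le1/(2k)\le1/4$, and Theorem~\ref{thm:prep} applies again. The classical algorithm for fixed $U$ is given in Appendix~\ref{app:classical}.
\end{proof}

As a condition valid for all gates, $\kappa<1$ cannot be relaxed unless $\BQP=\PP$. A singular gate has $p=1$ and performs exact postselection in one use, by Eq.~\eqref{eq:svd}, so it gives $\PP$ at $\kappa=1$. For a fixed invertible gate, however weak, Theorem~\ref{thm:prep} and Proposition~\ref{prop:np} place the limit of efficient preparation between $\kappa=1$ and $\kappa=2+p$, assuming $\NP\not\subseteq\BQP$. The restriction $D\ge2$ is also needed, since a constant-depth circuit on a line outputs a matrix product state of constant bond dimension.

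\subsection{Injective PEPS}

The gap bound also applies to tensor network states. Identifying each physical space with the range of $A_v$ through the polar decomposition, we may take $\delta\ident\le A_v\le\ident$. Let $P_e$ project onto the complement of the maximally entangled state on the edge $e$. The usual parent Hamiltonian is
\begin{equation}
H_{\rm PEPS}=\sum_{e=\{u,v\}}(A_uA_v)^{-1}P_e(A_uA_v)^{-1}.
\end{equation}

\begin{corollary}[Degree-independent gap]
\label{cor:peps}
For any finite graph and any bond dimensions, the parent Hamiltonian of a $\delta$-injective PEPS with $\delta>1/\sqrt2$ has spectral gap at least $2\delta^2-1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:gap} with the edges as sites, the maximally entangled pairs as reference states, and the $A_v$ as gates. These gates commute, so Eq.~\eqref{eq:local} holds with $Y_v$ the set of edges at $v$. Each edge belongs to two such sets, so we may take $\kappa=2(1-\delta^2)$. Here $a_e=A_uA_vP_e(A_uA_v)^{-1}$. Since $\|A_uA_v\|\le1$, the term of $H_{\rm PEPS}$ on $e$ dominates $a_e^\dagger a_e$, which dominates $h_e$. Both Hamiltonians annihilate the PEPS, and Eq.~\eqref{eq:gap} gives the bound.
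\end{proof}

\section{Discussion}
\label{sec:disc}

The power of a non-unitary circuit depends on how much loss a single input qubit can influence. An exponentially small no-jump probability does not by itself signal hardness. For light-cone loss bounded below one, the conditional state can be prepared with polynomial overhead, so no superpolynomial NH advantage in computation is possible. At a larger constant light-cone loss, every non-unitary gate has the full power of $\PP$. The complexity-theoretic objection to scalable NH devices raised in Ref.~\cite{barch} therefore applies even to devices that run for a constant number of steps, and Theorem~\ref{thm:main} gives that number.

The preparation algorithm uses a classical description of the circuit and a known product input. It does not implement the normalized map on an unknown state, and it does not preserve the depth.

Several questions remain. We have not estimated $K$, which inherits the fault-tolerance constants behind Fact~\ref{fact:peps}. For weak gates we do not know where in the interval $[1,2+p]$ preparation becomes hard, or whether $\NP$-hardness and $\PP$-hardness begin at the same point. Our proof also uses strict light cones. It covers pulsed NH Hamiltonians, but treating a Hamiltonian whose noncommuting terms act simultaneously would require a version of Theorem~\ref{thm:gap} that tolerates Lieb--Robinson tails.

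\appendix

\section{Lattice Layout}
\label{app:layout}

Here we complete the proof of Theorem~\ref{thm:hard}. Take $r$ from Eq.~\eqref{eq:r} and let $\ell=\lceil r^{1/(D+1)}\rceil$. Use $\theta=(1-p)^{\ell^{D+1}}$ in the definition of $E_v$. The bound $\theta\le\delta^2/10$ still holds.

Assign to each PEPS site a cube in $\mathbb Z^D$ whose side is a sufficiently large constant times $\ell$. Arrange the cubes in a plane according to the square lattice, giving the merged site $o$ the cube of one of its constituents. A gate between two qubits at distance $O(\ell)$ takes depth $O(\ell)$, by swapping along a path and back. Each entangled pair needs a path through $O(1)$ cubes, and each cube meets $O(1)$ paths. Thus $\ket\Phi$ can be prepared in $O(1)$ rounds of depth $O(\ell)$. Storing the bond qubits of each site together, we apply the site isometries in depth $O(1)$.

Within each cube, copy the flag along the first axis to $\ell$ positions spaced $k$ apart. Copy all of these in parallel along the second axis, and continue through the $D$ axes. This creates $\ell^D$ copies in depth $O(\ell)$. Each copy is followed along the first axis by $k-1$ qubits in $\ket0$, which serve as its ancillas.

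Apply $V^\dagger UW$ to each copy $\ell$ times, using $3\ell$ layers. By Eq.~\eqref{eq:svd}, the effect on the flag is $\proj0+\theta\proj1$. The analysis of the acceptance probability is unchanged, and the total depth is $O(\ell)=O(p^{-1/(D+1)})$.

\section{Classical Simulation on a Lattice}
\label{app:classical}

Here we show that the class in Theorem~\ref{thm:main}(iii) equals $\mathrm P$ below the threshold when $U$ is fixed. It contains $\mathrm P$ because the circuit is generated in classical polynomial time. For the converse we use the truncation argument of Refs.~\cite{sbe,hwm}, with Theorem~\ref{thm:gap} supplying the gap.

We need exponential clustering~\cite{hk,ns}. Suppose a Hamiltonian on a finite subset of $\mathbb Z^D$ has bounded interaction range and strength, a unique ground state, and a gap bounded below. Then observables $O,O'$ of norm at most one and bounded support, at distance $t$, satisfy
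\begin{equation}
\label{eq:cluster}
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le c_1e^{-c_2t}
\end{equation}
in the ground state. The constants $c_1,c_2>0$ depend only on $D$ and the stated bounds.

In our setting $T$ is bounded by a constant and $\kappa\le1/4$. For any circuit $C'$ obtained by deleting gates from $C$, the term $h_q$ of $H_{C'}$ is a projector supported within distance $kT$ of $q$, and the gap is at least $3/4$. So Eq.~\eqref{eq:cluster} holds for all such $C'$ with common constants.

Let $O=\proj1$ on the output qubit. Start from the circuit consisting of all gates that touch a site within distance $\rho$ of that qubit, together with all gates in their causal past. Appending the remaining gates in their original order recovers $C$. An appended gate $U_j$ lies at distance $t_j>\rho$ from the output qubit, so it commutes with $O$. It changes $\langle O\rangle$ by
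\begin{equation}
\frac{|\langle OU_j^\dagger U_j\rangle-\langle O\rangle\langle U_j^\dagger U_j\rangle|}{\langle U_j^\dagger U_j\rangle}
\le\frac43c_1e^{-c_2t_j}.
\end{equation}
There are $O(Tt^{D-1})$ gates at distance $t$. For a sufficiently large constant $\rho$, the changes therefore sum to less than $1/10$. The starting circuit has constant size, so its acceptance probability can be computed directly and compared with $1/2$.

\section{Relation to Earlier Work}

\emph{Shallow circuits.} Bravyi, Gosset and Movassagh~\cite{bgm} and Mann and Minko~\cite{mann} approximate the mean of a product observable $\bigotimes_vO_v$ in the output of a unitary circuit of depth $T$. The condition of Ref.~\cite{mann} is $\|O_v-\ident\|\le e^{-3}k^{-3T}$. For one final layer of single-qubit gates of loss $p$, this covers depths up to $\frac13\log_k(1/p)-O(1)$. Theorem~\ref{thm:prep} reaches the optimal coefficient one, allows loss in every layer, and produces the state itself. Those algorithms are classical, however, whereas ours is quantum. Amplification of a weak perturbation by fan-out, as in Eq.~\eqref{eq:soft}, also underlies the GHZ-state example of Ref.~\cite{bgm}.

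\emph{Parent Hamiltonians.} Deforming a product state and its Hamiltonian by invertible operators, and preparing the result when the deformed Hamiltonians are gapped, is an established approach~\cite{spc,stv,gmc,cruz}. For PEPS on the square lattice, Ref.~\cite{hwm} obtains a gap for $\delta>0.982$ from the argument of Ref.~\cite{spc}. The condition in Ref.~\cite{baruah} becomes more restrictive as the degree grows. Corollary~\ref{cor:peps} requires only $\delta>1/\sqrt2\approx0.707$, on every graph. On the hardness side, the fault tolerance needed for Theorem~\ref{thm:hard} is entirely due to Ref.~\cite{hwm}. Our addition is its realization by an arbitrary, arbitrarily weak gate at the optimal depth.

\emph{Variance inequalities.} The base case of Eq.~\eqref{eq:claim} combines Hilbert-space forms of the Efron--Stein inequality~\cite{es} and the variance-drop lemma of Madiman and Barron~\cite{mb}. Carrying a bound for all sets $R$ at once is inspired by the use of pinnings in trickle-down and localization arguments for classical spin systems~\cite{oppenheim,ce,akv}. Here the subspaces $\cE_R$ take the place of conditioning on spin values, which allows the argument to handle noncommuting gates.

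\end{document}
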